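\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\def\dual{{\vee}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\Vol{{\rm Vol}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Duality conjectures: arbitrary fans and parameters]{Duality conjectures for hypergeometric systems: arbitrary fans and parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

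\begin{abstract}
Two conjectures of Borisov and Horja, proved by Borisov--Han and by Han, relate better behaved GKZ systems with parameter zero to the $K$-theory of projective crepant resolutions of Gorenstein toric singularities. We extend both statements to all parameters and to all simplicial fans with convex support, with no Gorenstein or projectivity assumption. Where the Gamma series diverge, the results concern formal series and their Borel sums. We also prove that the Euler pairing is unimodular, which answers a question of Borisov and Horja.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that the Grothendieck group of a Calabi-Yau variety is one fiber of a local system on the complex moduli space of the mirror. Birational models should appear at different limit points of this space, parallel transport should come from derived equivalences, and the Euler pairing should be flat. In the toric case the local system consists of solutions to a hypergeometric system of Gelfand, Kapranov and Zelevinsky, and these predictions become statements about explicit series.

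\medskip

Borisov and Horja \cite{BH} made them precise for a projective crepant resolution $\PP_\Sigma$ of the Gorenstein toric singularity given by a cone $C$. They proved that the Euler pairing between the Grothendieck group $K_0(\PP_\Sigma)$ and its compactly supported version $K_0^c(\PP_\Sigma)$ is nondegenerate over $\CC$, and asked whether it is unimodular. They used Gamma series to identify the duals of these spaces with the solutions of two systems, $bbGKZ(C,0)$ and $bbGKZ(C^\circ,0)$. Their Conjecture I says that analytic continuation across a flop is given by pullback-pushforward. Their Conjecture II says that a bilinear expression in the solutions, with polynomial coefficients, computes the inverse of the Euler pairing. Conjecture II was proved by Borisov and Han \cite{BHan}, following the rank two case \cite{BHW}. Conjecture I was then proved by Han \cite{Han}.

\medskip

These results have four restrictions: the stack is Calabi-Yau, the fan is projective, the parameter of the system is zero, and the Grothendieck groups are complexified. In this paper we remove all four.

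\medskip

Our combinatorial data are as follows. Let $N$ be a lattice of rank $r$ with dual $M$ and torus $T=N\otimes\CC^*$. Let $v_1,\ldots,v_n\in N$ generate a cone $C$ of dimension $r$. The $v_i$ need not lie in a hyperplane, and $C$ may be the whole space. Let $\Sigma$ be any simplicial fan with support $C$ whose rays are generated by some of the $v_i$, and let $\PP_\Sigma$ be the corresponding smooth toric Deligne-Mumford stack. A vector $\xi\in N_\RR$ in general position defines a closed substack of $\PP_\Sigma$, which consists of the points that have a limit under the flow of $\xi$. We denote by $K_T^\xi(\PP_\Sigma)$ the Grothendieck group of $T$-equivariant coherent sheaves supported on it. For $\xi$ in the interior $C^\circ$, the groups for $\xi$ and $-\xi$ are the equivariant versions of $K_0$ and $K_0^c$.

\medskip

\noindent{\bf Theorem I (=\ref{thm.perfect})}.
The $\ZZ[M]$-modules $K_T^\xi(\PP_\Sigma)$ and $K_T^{-\xi}(\PP_\Sigma)$ are free, and the Euler pairing between them is perfect. The same holds over $\ZZ$ for the non-equivariant groups. In particular, the Euler pairing between the integral groups $K_0(\PP_\Sigma)$ and $K_0^c(\PP_\Sigma)$ is unimodular.

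\medskip

For $u\in N_\RR$ in general position, let $C_u$ be the set of $c\in N$ with $c+\varepsilon u\in C$ for small $\varepsilon>0$. If $u\in C^\circ$, then $C_u$ and $C_{-u}$ are the sets of lattice points of $C$ and $C^\circ$. For a parameter $\beta\in N_\CC$, we define $K_{u,\beta}$ as the fiber of $K_T^\xi(\PP_\Sigma)$ at $\ee^{2\pi\ii\beta}\in T$, where
$$
\xi=\re\beta+\varepsilon u.
$$
Thus the support condition depends on the parameter. Example \ref{ex.roots} shows that this cannot be avoided.

In our generality Gamma series may diverge, and their exponents need not even lie in a half-space. We work with formal series whose exponents are restricted by $\Sigma$, and call them $\Sigma$-series. Any \emph{two} of them can be multiplied, which is all that a pairing requires.

\medskip

\noindent{\bf Theorem II (=\ref{thm.gamma} and \ref{thm.pairing})}.
For all $\Sigma$, $u$ and $\beta$, a Gamma series $\Gamma^{u,\beta}$ identifies the dual of $K_{u,\beta}$ with the space of solutions of $bbGKZ(C_u,\beta)$ in $\Sigma$-series. The Borisov--Han pairing \eqref{pairing} of $\Gamma^{u,\beta}$ and $\Gamma^{-u,-\beta}$ is $(2\pi\ii)^{-r}$ times the inverse of the Euler pairing $\chi$ between $K_{u,\beta}$ and $K_{-u,-\beta}$.

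\medskip

In particular, every solution has the form $Z(E)=\chi(\Gamma^{u,\beta},E)$ for a unique $E\in K_{-u,-\beta}$.

\medskip

\noindent{\bf Theorem III (=\ref{thm.ac})}.
Let $\Sigma_-$ and $\Sigma_+$ differ by a flip along a relation $\sum h_iv_i=0$ with $\delta=\sum h_i\geq0$, and let $pp$ be the pullback-pushforward from $\PP_{\Sigma_-}$ to $\PP_{\Sigma_+}$. For all $u$ and $\beta$, summation in the variable $y=\prod x_i^{h_i}$ in an explicit sector turns $Z(E)$ into $Z(pp(E))$. This is analytic continuation if $\delta=0$ and Borel summation if $\delta>0$.

\medskip

For projective crepant resolutions the series converge, and we obtain both conjectures for holomorphic solutions and every $\beta$ (Corollary \ref{cor.gor}). For an arbitrary fan, finitely many applications of Theorem III turn the formal solutions into convergent ones, possibly after adding variables (Theorem \ref{thm.sum}). We do not prove that a non-projective crepant resolution is derived equivalent to a projective one; see Remark \ref{rem.open}.

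\medskip

Several ingredients come from earlier work. The formula for the pairing and the identity behind its constancy are due to Borisov and Han, who also computed it for generic $\beta$ \cite{BHan}. In the projective Gorenstein case, Horja \cite{Horja} solved $bbGKZ(C,\beta)$ by Gamma series with values in combinatorial ``shadow modules'', and suggested that their dependence on $\beta$ has an equivariant explanation. Our support condition is the geometric form of his shadow condition. Hua \cite{Hua} proved that $K_0$ of a complete smooth toric stack is torsion free. The Mellin-Barnes method of \cite{BHmb} was carried out equivariantly for crepant flips of semi-projective stacks in \cite{CIJ}. For discrepant flips, asymptotic expansions appear in \cite{AS}. They have been matched with $K$-theory for weak Fano weighted blowups \cite{Iritani} and for standard flips \cite{SS}.

Our proofs do not use the known cases of the conjectures. By Theorem I, the groups $K_T^{\pm\xi}$ define dual vector bundles on the space of parameters. Theorems II and III then reduce to calculations at generic $\beta$, where the series contain no logarithms.

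\medskip

Here is the plan of the paper. Section \ref{sec.K} gives a combinatorial model of $K$-theory with supports, and Section \ref{sec.chi} proves Theorem I. The Gamma series are constructed in Section \ref{sec.gamma}, paired in Section \ref{sec.pairing}, and continued across flips in Section \ref{sec.ac}. Section \ref{sec.hol} treats convergence.

\section{$K$-theory with supports}\label{sec.K}

In this section we define some ideals in a Stanley-Reisner type ring and prove that they are free over $\Lambda=\ZZ[M]$. They will be identified with Grothendieck groups in the next section.

\medskip

Throughout, $r\geq1$ and the $v_i$ are distinct and nonzero. By a \emph{fan} we mean a simplicial fan with support $C$, with one of the $v_i$ chosen on each ray. We identify a cone with the set of indices of its chosen generators, and reserve the letter $\sigma$ for maximal cones. For a set $I$ of $r$ indices we put $\Vol_I=|\det(v_i,\,i\in I)|$, and we put $\Vol(\Sigma)=\sum_\sigma\Vol_\sigma$. The primitive inner normal to a facet $F$ of $C$ is denoted by $\mu_F\in M$. We say that the data are \emph{Gorenstein} if some $\deg\in M$ equals $1$ on all $v_i$.

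Recall that $\PP_\Sigma=[U/G]$, where $U\subseteq\CC^n$ consists of the points $z$ with $\{i:z_i=0\}\in\Sigma$, and $G$ is the kernel of the map $(\CC^*)^n\to T$ given by the $v_i$. For $\tau\in\Sigma$, let $V_\tau\subseteq\PP_\Sigma$ be the closed substack $\{z_i=0,\,i\in\tau\}$.

\begin{definition}
A vector $\xi\in N_\RR$ is \emph{in general position} if it lies in no hyperplane spanned by some of the $v_i$. For such $\xi$ we put
$$
\Sigma^\xi=\{\tau\in\Sigma:\ \mu_F(\xi)>0\text{ for all facets }F\supseteq\tau\},\qquad
\PP_\Sigma^\xi=\bigcup_{\tau\in\Sigma^\xi}V_\tau.
$$
\end{definition}

\begin{remark}\label{rem.supp}
The set $\Sigma^\xi$ is closed under passing to larger cones. The condition $\tau\in\Sigma^\xi$ says that $\xi\in C+\RR\tau$, i.e.\ that the points of the orbit of $\tau$ have a limit under $\xi$. It depends only on the smallest face of $C$ containing $\tau$, so $\PP_\Sigma^\xi$ is the preimage of a closed subset of $X={\rm Spec}\,\CC[C^\dual\cap M]$. The set $\Sigma^\xi\cap\Sigma^{-\xi}$ consists of the cones that lie in no facet. Hence $\PP_\Sigma^\xi\cap\PP_\Sigma^{-\xi}$ is the fiber over the fixed point of $X$, which is proper. If $\xi\in C^\circ$, then $\PP_\Sigma^\xi=\PP_\Sigma$ and $\PP_\Sigma^{-\xi}$ is this fiber.
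\end{remark}

\begin{definition}
Put $G_I=\prod_{i\in I}(1-R_i^{-1})$ and
$$
A=\ZZ[R_1^{\pm1},\ldots,R_n^{\pm1}]/\langle G_I,\ I\notin\Sigma\rangle.
$$
We make $A$ into a $\Lambda$-algebra by sending $m\in M$ to $q^m=\prod_iR_i^{\langle m,v_i\rangle}$. Let $A^\xi\subseteq A$ be the ideal generated by $G_\tau$ for $\tau\in\Sigma^\xi$.
\end{definition}

For $\tau\in\Sigma$ put $A_\tau=\ZZ[R_i^{\pm1},\,i\in\tau]$ and $J_\tau=G_\tau A_\tau$. We view $A_\tau$ as the quotient of $A$ by the relations $R_j=1$, $j\notin\tau$. The splitting $\ZZ[R^{\pm1}]=\ZZ\oplus(1-R^{-1})\ZZ[R^{\pm1}]$ in each variable gives decompositions of abelian groups
\begin{equation}\label{split}
A=\bigoplus_{\kappa\in\Sigma}J_\kappa,\qquad
A^\xi=\bigoplus_{\kappa\in\Sigma^\xi}J_\kappa,\qquad
A_\tau=\bigoplus_{\kappa\subseteq\tau}J_\kappa,
\end{equation}
in which the quotient maps are projections.

\begin{proposition}\label{prop.pres}
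As a module over $\ZZ[R_1^{\pm1},\ldots,R_n^{\pm1}]$, the ideal $A^\xi$ has generators $G_\tau$, $\tau\in\Sigma^\xi$, and defining relations
\begin{equation}\label{rel}
(1-R_i^{-1})G_\tau=G_{\tau\cup i},\qquad i\notin\tau,
\end{equation}
where the right hand side is zero if $\tau\cup i\notin\Sigma$.
\end{proposition}

\begin{proof}
Consider the module with this presentation. For $i\notin\tau$, the element $R_i^{\pm1}G_\tau-G_\tau$ is a multiple of $G_{\tau\cup i}$. By descending induction on $\tau$, the module is spanned over $\ZZ$ by the elements $R^aG_\tau$ with $a\in\ZZ^\tau$. By \eqref{split} these map to a $\ZZ$-basis of $A^\xi$.
\end{proof}

The next statement is a version of the Atiyah-Bredon sequence. We orient the maximal cones by an orientation of $N_\RR$, and the other cones arbitrarily.

\begin{proposition}\label{prop.exact}
Let $P^k$ be the direct sum of $A_\tau$ over the cones $\tau\in\Sigma^{-\xi}$ of codimension $k$. The quotient maps, taken with the incidence signs, give an exact sequence of $\Lambda$-modules
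\begin{equation}\label{AB}
0\to A^\xi\to P^0\to P^1\to\cdots\to P^r\to0.
\end{equation}
\end{proposition}

\begin{proof}
We consider each summand $J_\kappa$ of \eqref{split} separately. The relative interiors of the cones $\tau+\RR\kappa$, for $\kappa\subseteq\tau\in\Sigma^{-\xi}$, form a cell decomposition of a set $Q\subseteq N_\RR$. This set is given by one inequality for each facet $F\supseteq\kappa$, namely
$$
\mu_F>0\ \text{ if }\mu_F(\xi)>0,\qquad \mu_F\geq0\ \text{ if }\mu_F(\xi)<0.
$$
The $\kappa$-part of $P^\bullet$ is the tensor product of $J_\kappa$ with the cellular complex that computes the Borel-Moore homology of $Q$.

If $\kappa\in\Sigma^\xi$, then $Q$ is open and convex. Its homology is $\ZZ$, generated by the sum of the maximal cells, and this accounts for the summand $J_\kappa$ of $A^\xi$. If $\kappa\notin\Sigma^\xi$, then at least one inequality is not strict. A line parallel to $\xi$ then meets $Q$ in the empty set or in an interval $(a,b]$ with $-\infty\leq a<b<\infty$. Such an interval has no cohomology with compact support. By the Leray spectral sequence the same holds for $Q$, so the complex is acyclic.
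\end{proof}

\begin{corollary}\label{cor.free}
The $\Lambda$-module $A^\xi$ is free of rank $\Vol(\Sigma)$.
\end{corollary}

\begin{proof}
If $\tau$ has codimension $k$, then $A_\tau$ is free of finite rank over $\ZZ[M/(M\cap\tau^\perp)]$, so it has projective dimension $k$ over $\Lambda$. By descending induction, the kernel of $P^k\to P^{k+1}$ has projective dimension at most $k$. Hence $A^\xi$ is projective. Finitely generated projective modules over a Laurent polynomial ring over $\ZZ$ are free \cite{Swan}. Finally, $A_\sigma$ has rank $\Vol_\sigma$, and $P^1$ is a torsion module.
\end{proof}

\begin{example}\label{keyex}
We will follow the example of \cite{BH}, where $v_1=(0,1)$, $v_2=(1,1)$, $v_3=(3,1)$, and the maximal cones are $\{1,2\}$ and $\{2,3\}$. There are four support conditions. For $\xi\in C^\circ$ we get $A^\xi=A$ and $A^{-\xi}=\langle G_2\rangle$. For $\xi=(-1,0)$ we get $A^\xi=\langle G_2,G_3\rangle$ and $A^{-\xi}=\langle G_1,G_2\rangle$.
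\end{example}

\section{Euler characteristics}\label{sec.chi}

In this section we identify $A^\xi$ with a Grothendieck group and prove that the Euler pairing is perfect. We then write it out at a generic parameter.

\medskip

The map $M\to\ZZ^\sigma$ is an embedding of index $\Vol_\sigma$, so $\Lambda\subseteq A_\sigma$. Let $\tr_\sigma:A_\sigma\to\Lambda$ be the map that fixes the monomials in $\Lambda$ and kills the other monomials. It is $\Lambda$-linear, and we extend it to the fields of fractions. The form $\tr_\sigma(ab)$ on $A_\sigma$ is perfect, because monomials representing $\ZZ^\sigma/M$ and their inverses are dual bases. The involution $a\mapsto a^\dual$ given by $R_i\mapsto R_i^{-1}$ preserves $A^\xi$.

\begin{definition}
For $a\in A^\xi$ and $b\in A^{-\xi}$ we put
\begin{equation}\label{chi}
\chi(a,b)=\sum_\sigma\tr_\sigma\Big(\frac{a^\dual b}{G_\sigma}\Big).
\end{equation}
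\end{definition}

Let $K^\xi(\PP_\Sigma)$ be the Grothendieck group, with integer coefficients, of coherent sheaves on $\PP_\Sigma$ supported on $\PP_\Sigma^\xi$. It is also the Grothendieck group of bounded complexes with such cohomology. Let $K_T^\xi(\PP_\Sigma)$ be its $T$-equivariant version. We let $R_i$ act by the line bundle of the divisor $z_i=0$ with its natural linearization. Then $q^m$ acts by a character of $T$, and this identifies $\Lambda$ with the representation ring. The sheaves $\OO_{V_\tau}$ satisfy \eqref{rel}, so by Proposition \ref{prop.pres} there are maps
\begin{equation}\label{toK}
A^\xi\to K_T^\xi(\PP_\Sigma),\qquad A^\xi\otimes_\Lambda\ZZ\to K^\xi(\PP_\Sigma),\qquad G_\tau\mapsto[\OO_{V_\tau}].
\end{equation}

By Remark \ref{rem.supp}, the Euler pairing $\sum(-1)^k\Ext^k(E,E')$ is defined for sheaves $E$ and $E'$ supported on $\PP_\Sigma^\xi$ and $\PP_\Sigma^{-\xi}$. In the equivariant case, \eqref{chi} is the localization formula for it; see \cite[Section 4]{BH} and \cite{CIJS}. Indeed, the image of $a$ in $A_\sigma$ is the derived fiber at the fixed point $V_\sigma$. In the \v Cech complex, the chart of $\sigma$ contributes the series expansion of the $\sigma$ term, and an intersection of distinct charts contributes a series annihilated by some $1-q^m$ with $m\neq 0$. In particular, $\chi$ takes values in $\Lambda$.

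\begin{theorem}\label{thm.perfect}
The pairing $\chi:A^\xi\times A^{-\xi}\to\Lambda$ is perfect, and the maps \eqref{toK} are isomorphisms. Hence the groups $K^{\pm\xi}(\PP_\Sigma)$ are free of rank $\Vol(\Sigma)$, and the Euler pairing between them is unimodular.
\end{theorem}

\begin{proof}
We may replace $\chi$ by the bilinear form $\chi(a^\dual,b)$. Its determinant is a unit if it lies in no prime $\mathfrak p\subset\Lambda$ of height one. So we localize all modules at such a prime.

The module $A_\tau$ survives only if $1-q^m\in\mathfrak p$ for all $m\in M\cap\tau^\perp$. Thus $\tau$ is either maximal or of codimension one. In the second case we call $\tau$ \emph{special}. All special cones lie in one hyperplane, so a maximal cone has at most one special face. Since $A_\sigma/(1-R_i^{-1})=A_{\sigma\setminus i}$, the element $1-R_i^{-1}$ is invertible in $A_\sigma$ for $i\in\sigma$, unless $\sigma\setminus i$ is special. By \eqref{AB}, the pairing is an orthogonal sum of blocks of three kinds.

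\medskip

First, $\sigma$ may have no special face. Then the blocks of $A^\xi$ and $A^{-\xi}$ both equal $A_\sigma$, and $G_\sigma$ is invertible. The pairing is perfect because the trace form is.

Second, $\sigma$ may have a special face $\sigma\setminus i$ in the boundary of $C$. This face lies in exactly one of $\Sigma^\xi$ and $\Sigma^{-\xi}$. So one block is $A_\sigma$ and the other is $(1-R_i^{-1})A_\sigma=G_\sigma A_\sigma$. The pairing is again perfect.

Third, $\sigma_1$ and $\sigma_2$ may share a special face $\tau$. Then both blocks equal $H=A_{\sigma_1}\times_{A_\tau}A_{\sigma_2}$. The submodules $H_k=G_{\sigma_k}A_{\sigma_k}$ of $H$ are orthogonal to each other, with $H/H_2=A_{\sigma_1}$ and $H/H_1=A_{\sigma_2}$. The induced pairings on $H_1\times H/H_2$ and $H/H_1\times H_2$ are those of the second case. So the Gram matrix is block triangular with invertible diagonal blocks.

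\medskip

It remains to treat \eqref{toK}. An orbit in $\PP_\Sigma$ is open in the quotient of an affine space by $G$. So its Grothendieck group, equivariant or not, is generated by the line bundles $R^a$. D\'evissage and the localization sequence now show that the maps \eqref{toK} are surjective. An element of the kernel pairs to zero with everything, so it vanishes.
\end{proof}

For $\beta\in N_\CC$, let $K^\xi_\beta=A^\xi\otimes_\Lambda\CC$, where $q^m$ acts on $\CC$ by $\ee^{2\pi\ii\langle m,\beta\rangle}$. These spaces are the fibers of a holomorphic vector bundle on $N_\CC$. By the theorem, $\chi$ induces perfect bilinear pairings
$$
\chi:K_\beta^\xi\times K_{-\beta}^{-\xi}\to\CC.
$$
We put $\chi^{-1}=\sum a_k\otimes b_k$ for bases with $\chi(a_k,b_l)=\delta_{kl}$. This tensor is holomorphic in $\beta$.

\medskip

We say that $\rho\in(\CC^*)^n$ \emph{lies over} $\beta$ if $q^m(\rho)=\ee^{2\pi\ii\langle m,\beta\rangle}$ for all $m$. Let $Y_{\beta,\sigma}$ be the set of $\rho$ over $\beta$ with $\rho_j=1$ for $j\notin\sigma$. It has $\Vol_\sigma$ elements.

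We call $\beta$ \emph{generic} if it lies in no translate by $N$ of a complex hyperplane spanned by some of the $v_i$. In this case $\rho_i\neq1$ for $\rho\in Y_{\beta,\sigma}$ and $i\in\sigma$, so $\rho$ determines $\sigma$. By \eqref{AB}, the space $K_\beta^\xi$ is then the space of functions on $Y_\beta=\bigsqcup_\sigma Y_{\beta,\sigma}$. The map $\tr_\sigma$ becomes the average over $Y_{\beta,\sigma}$, and therefore
\begin{equation}\label{chigen}
\chi(a,b)=\sum_\sigma\sum_{\rho\in Y_{\beta,\sigma}}\frac{a(\rho)\,b(\rho^{-1})}{\Vol_\sigma\prod_{i\in\sigma}(1-\rho_i)}.
\end{equation}

\begin{example}
Take $\xi=(-1,0)$ in Example \ref{keyex}. The non-equivariant pairing is given by the following table, whose determinant is $-1$.
$$
\begin{array}{|r|rrr|}\hline
&G_2&R_3G_2&G_1\\ \hline
G_2&2&1&-1\\
R_3G_2&1&2&-1\\
G_3&0&-1&0\\ \hline
\end{array}
$$
\end{example}

\section{Gamma series with values in $K_{u,\beta}$}\label{sec.gamma}

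In this section we find all formal solutions of the hypergeometric system that are adapted to $\Sigma$. We fix $u\in N_\RR$ in general position and $\beta\in N_\CC$. We put $\xi=\re\beta+\varepsilon u$ for small $\varepsilon>0$, and $K_{u,\beta}=K_\beta^\xi$. For $s\in\CC^n$ we write $v(s)=\sum s_iv_i$ and $\Gamma(1+s)=\prod\Gamma(1+s_i)$.

\begin{definition}
The system $bbGKZ(C_u,\beta)$ consists of the equations
\begin{equation}\label{gkz}
\partial_i\Phi_c=\Phi_{c+v_i},\qquad
\sum_{i=1}^n\langle m,v_i\rangle x_i\partial_i\Phi_c=\langle m,\beta-c\rangle\Phi_c
\end{equation}
on a collection $\Phi_c(x_1,\ldots,x_n)$, $c\in C_u$, for all $i$ and all $m\in M$.
\end{definition}

\begin{definition}
Let $L_\sigma$ be the set of $l\in\ZZ^n$ with $v(l)=0$ and $l_j\geq0$ for $j\notin\sigma$. A \emph{$\Sigma$-series} is a formal sum $\sum_sa_s(\log x)x^s$, where the $a_s$ are polynomials in $\log x_1,\ldots,\log x_n$, and $s$ runs over a finite union of translates of sets $L_\sigma$ in $\CC^n$. A \emph{$\Sigma$-solution} is a solution of \eqref{gkz} in which every $\Phi_c$ is a $\Sigma$-series.
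\end{definition}

\begin{lemma}\label{lem.cones}
\begin{itemize}
\item[(a)] We have $L_\sigma\cap(-L_{\sigma'})=0$ for all $\sigma,\sigma'\in\Sigma$. Hence every coefficient of a product of two $\Sigma$-series is a finite sum.
\item[(b)] If $I\notin\Sigma$, then there is an integer relation $l$ among the $v_i$ which lies in no $L_\sigma$ and has $l_j\geq0$ for $j\notin I$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $l=l^+-l^-$, where $l^\pm\geq0$ have disjoint supports. If $l\in L_\sigma\cap(-L_{\sigma'})$, then both supports are cones of $\Sigma$. Their relative interiors contain $v(l^+)=v(l^-)$, so they coincide, and $l=0$. The intersection of a translate of $L_\sigma$ with a translate of $-L_{\sigma'}$ is therefore bounded, which proves (a).

For (b), write $\sum_{i\in I}v_i$ as a nonnegative combination of the generators of some $\sigma'\in\Sigma$. After clearing denominators, we get a relation $l\in-L_{\sigma'}$ whose negative coordinates lie in $I$. It is nonzero because $I\notin\Sigma$. Now apply (a).
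\end{proof}

For $s\in\CC^n$ put $\tau(s)=\{i:s_i\notin\ZZ_{\geq0}\}$. For $\rho$ over $\beta$ put $I_\rho=\{i:\rho_i\neq1\}$ and
$$
S_\rho=\{s\in\CC^n:\ \ee^{2\pi\ii s}=\rho,\ \beta-v(s)\in C_u\}.
$$
The set $S_\rho$ is stable under subtracting the basis vectors $e_i$. The following lemma explains the choice of $\xi$.

\begin{lemma}\label{lem.occur}
A cone $\tau\in\Sigma$ equals $\tau(s)$ for some $s\in S_\rho$ if and only if $\tau\supseteq I_\rho$ and $\tau\in\Sigma^\xi$.
\end{lemma}

\begin{proof}
The condition $\tau\supseteq I_\rho$ is clearly necessary, so we assume it. By lowering coordinates, we may consider only the logarithms $s$ of $\rho$ with $s_j=0$ for $j\notin\tau$ and $\re s_i\ll0$ for $i\in\tau$. The point $c=\beta-v(s)$ is in $N$, because $\rho$ lies over $\beta$. If a facet $F$ does not contain $\tau$, then $\mu_F(c)>0$. If $F\supseteq\tau$, then $\mu_F(\beta)=\mu_F(c)$ is real, so $\mu_F(c+\varepsilon u)=\mu_F(\xi)$. Thus $c\in C_u$ exactly when $\tau\in\Sigma^\xi$.
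\end{proof}

The space $K_{u,\beta}$ is the direct sum of the generalized eigenspaces $K_\rho$ of $(R_1,\ldots,R_n)$, where $\rho$ lies over $\beta$. On $K_\rho$ we write $R_i=\rho_i\ee^{2\pi\ii D_i}$ with nilpotent $D_i$. The function
$$
\gamma_s(z)=\frac1{\Gamma(1+s+z)}\prod_{i\in\tau(s)}\frac1{1-\ee^{-2\pi\ii(s_i+z_i)}}
$$
is holomorphic and nonzero at $z=0$.

\begin{definition}
For $c\in C_u$ we put
\begin{equation}\label{Gamma}
\Gamma_c^{u,\beta}=\sum_{v(s)=\beta-c}x^{s+D}\,\gamma_s(D)\,(G_{\tau(s)})_{\ee^{2\pi\ii s}},
\end{equation}
where the subscript $\rho=\ee^{2\pi\ii s}$ denotes the component in $K_\rho$.
\end{definition}

A term is zero unless $\tau(s)\in\Sigma$, and then $G_{\tau(s)}\in A^\xi$ by Lemma \ref{lem.occur}. The exponents with $\tau(s)\subseteq\sigma$ are parametrized by their coordinates $s_j\in\ZZ_{\geq0}$, $j\notin\sigma$, and form finitely many translates of $L_\sigma$. So \eqref{Gamma} is a $\Sigma$-series with values in $K_{u,\beta}$.

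\begin{remark}
Suppose that the data are Gorenstein, $u\in C^\circ$ and $\beta=0$. Under the Chern characters of \cite[Section 3]{BH}, the series $\Gamma^{u,0}$ and $\Gamma^{-u,0}$ become the series $\Gamma$ and $\Gamma^\circ$ of that paper. Our $D_i$ is their $D_i/2\pi\ii$.
\end{remark}

\begin{theorem}\label{thm.gamma}
The map $\lambda\mapsto\lambda\circ\Gamma^{u,\beta}$ is an isomorphism from the dual of $K_{u,\beta}$ to the space of $\Sigma$-solutions of $bbGKZ(C_u,\beta)$. It identifies $R_i$ with the monodromy around $x_i=0$. In particular, this space has dimension $\Vol(\Sigma)$ for every $\beta$.
\end{theorem}

\begin{proof}
Let $\nabla_i$ denote the derivative with respect to $\log x_i$, acting on polynomials. The second equation of \eqref{gkz} says that every term $a_sx^s$ of $\Phi_c$ has $v(s)=\beta-c$, and that $a_s$ lies in
$$
V=\{a\in\CC[\log x]:\ \textstyle\sum_i\langle m,v_i\rangle\nabla_ia=0\text{ for all }m\in M\}.
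$$
The first equation says that $(s_i+\nabla_i)a_s=a_{s-e_i}$. So we can treat each set $S_\rho$ separately. Let $R_i$ act on $\CC[\log x]$ by $\rho_i\ee^{2\pi\ii\nabla_i}$, which is the action of the monodromy. Then $V$ is the submodule on which every $q^m$ acts by $\ee^{2\pi\ii\langle m,\beta\rangle}$.

Put $b_s=\gamma_s(\nabla)^{-1}a_s$. By the functional equation of the Gamma function, the recursion becomes
\begin{equation}\label{rec}
b_{s-e_i}=b_s\ \text{ if }s_i\neq0,\qquad b_{s-e_i}=(1-R_i^{-1})b_s\ \text{ if }s_i=0.
\end{equation}
If $\tau(s)=\tau(s')$, we can compare $s$ and $s'$ with their coordinatewise minimum and get $b_s=b_{s'}$. Hence $b_s=b_{\tau(s)}$ depends only on $\tau(s)$.

\medskip

We claim that a solution of \eqref{rec} is a $\Sigma$-solution if and only if $b_s=0$ whenever $\tau(s)\notin\Sigma$. We have already seen that this is sufficient. Conversely, let $\tau(s)\notin\Sigma$, and apply Lemma \ref{lem.cones}(b) to $I=\tau(s)$ to get $l=l^+-l^-$. For large $k$, the point $s+kl$ lies outside any given finite union of translates of the sets $L_\sigma$. So $b_{s+kl}=0$, and then $b_{s-kl^-}=0$ by \eqref{rec}. Since $\tau(s-kl^-)=\tau(s)$, we get $b_s=0$.

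\medskip

By Lemma \ref{lem.occur}, the $\Sigma$-solutions with exponents in $S_\rho$ are thus the collections $b_\tau\in V$, indexed by $I_\rho\subseteq\tau\in\Sigma^\xi$, that satisfy \eqref{rel}. The operators $1-R_i^{-1}$ with $i\in I_\rho$ are invertible on $V$. So such a collection extends uniquely to a solution of \eqref{rel} on all of $\Sigma^\xi$, by $b_\tau=G_{I_\rho\setminus\tau}^{-1}b_{\tau\cup I_\rho}$. By Proposition \ref{prop.pres}, these collections form the space
$$
\Hom(A^\xi,V)=\Hom(K_{u,\beta},\CC[\log x])
$$
of homomorphisms of modules over the Laurent polynomial ring. Such a homomorphism factors through $K_\rho$ and takes $D_i$ to $\nabla_i$. By Taylor's formula it equals $a\mapsto\lambda(x^Da)$ for a unique linear function $\lambda$ on $K_\rho$. The corresponding solution is $\lambda\circ\Gamma^{u,\beta}$.
\end{proof}

\begin{example}\label{ex.roots}
In Example \ref{keyex} take $u\in C^\circ$ and $\beta=(-1,0)$. Then $K_{u,\beta}$ is a fiber of $\langle G_2,G_3\rangle$ and has dimension three. The component with $\rho=(1,-1,-1)$ is nonzero. By Proposition \ref{prop.pres}, $G_2$ and $G_3$ remain independent modulo all $1-R_i^{-1}$. So the component with $\rho=(1,1,1)$ has basis $G_2,G_3$, and all $D_i$ vanish. Thus the solutions contain no logarithms. Indeed, they come from the three roots of $x_1+x_2z+x_3z^3$.

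On the other hand, $R_3$ is not semisimple on $K_0(\PP_\Sigma)\otimes\CC=\CC[R_3]/\langle(1-R_3)^2(1+R_3)\rangle$, nor on its dual. So neither $K_0$ nor $K_0^c$ describes this system, although $\beta$ lies in $N$.
\end{example}

We now deform the parameter while keeping $\xi$ fixed. For generic $\beta'$ and $\rho'\in Y_{\beta'}$, consider the classical series
\begin{equation}\label{classical}
\Phi_c^{\rho'}=\sum_{\ee^{2\pi\ii s}=\rho',\ v(s)=\beta'-c}\frac{x^s}{\Gamma(1+s)},\qquad c\in C_u.
\end{equation}
It is the value of $\Gamma^{u,\beta'}$ at $\rho'$, so it is a $\Sigma$-solution of $bbGKZ(C_u,\beta')$. Let $z^\sigma\in\CC^n$ be the vector supported on $\sigma$ with $v(z^\sigma)=\beta'-\beta$. The points of $Y_{\beta',\sigma}$ are the products $\rho\,\ee^{2\pi\ii z^\sigma}$ with $\rho\in Y_{\beta,\sigma}$.

\begin{lemma}\label{lem.deform}
There is a ball $\Omega$ around $\beta$ on which every term of \eqref{Gamma} extends to a holomorphic function of $\beta'\in\Omega$ and $\log x$, with values in $K_{\beta'}^\xi$. For generic $\beta'$, the value of the term with index $s$ at the point $\rho'=\rho\,\ee^{2\pi\ii z^\sigma}$ is
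$$
\frac{x^{s+z^\sigma}}{\Gamma(1+s+z^\sigma)}
$$
if $\ee^{2\pi\ii s}=\rho$, and is zero otherwise. Thus the value of the extended series at $\rho'$ is $\Phi^{\rho'}$.
\end{lemma}

\begin{proof}
Over a small ball, the decomposition of $K_{u,\beta}$ into the spaces $K_\rho$ extends to an $R_i$-invariant decomposition of the vector bundle. On each summand, $D_i=\frac1{2\pi\ii}\log(R_i/\rho_i)$ is holomorphic in $\beta'$ and has small eigenvalues. Only finitely many $\rho$ occur, so the functions $\gamma_s$ are holomorphic in a common polydisc. Hence \eqref{Gamma} defines the extension. At the point $\rho'$ the operator $D$ acts by $z^\sigma$, and the value of $G_{\tau(s)}$ cancels the second factor of $\gamma_s$.
\end{proof}

\section{The pairing}\label{sec.pairing}

In this section we prove the general form of Conjecture II. For a set $I$ of $r$ indices with $\Vol_I\neq0$, we put $x_I=\prod_{i\in I}x_i$, $v_I=\sum_{i\in I}v_i$ and
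$$
{\rm Box}_I=\Big\{c\in N:\ c+\varepsilon u\in\sum_{i\in I}(0,1)v_i\text{ for small }\varepsilon>0\Big\}.
$$
This is a set of representatives of $N/\sum_{i\in I}\ZZ v_i$. If $c\in{\rm Box}_I$, then $c\in C_u$ and $v_I-c\in C_{-u}$. If $\Vol_I=0$, we let ${\rm Box}_I$ be empty.

\begin{definition}
For $\Sigma$-solutions $\Phi$ of $bbGKZ(C_u,\beta)$ and $\Psi$ of $bbGKZ(C_{-u},-\beta)$, or for holomorphic solutions, we put
\begin{equation}\label{pairing}
\langle\Phi,\Psi\rangle=\sum_I\Vol_I\,x_I\sum_{c\in{\rm Box}_I}\Phi_c(\ee^{\pi\ii}x)\,\Psi_{v_I-c}(x).
\end{equation}
Here $\ee^{\pi\ii}x$ means that $\pi\ii$ is added to every $\log x_i$.
\end{definition}

For Gorenstein data we have $\Phi_c(\ee^{\pi\ii}x)=\ee^{\pi\ii\deg(\beta-c)}\Phi_c(x)$. So \eqref{pairing} has the form $\sum p_{c,d}\Phi_c\Psi_d$ required by Conjecture II, and for $\beta=0$ it is the formula of \cite{BHan}. The next proposition extends their constancy theorem, and rests on the same combinatorial identity.

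\begin{proposition}\label{prop.const}
The pairing $\langle\Phi,\Psi\rangle$ is a constant.
\end{proposition}

\begin{proof}
Put $\tilde\Phi_c(x)=\Phi_c(\ee^{\pi\ii}x)$, so that $\partial_i\tilde\Phi_c=-\tilde\Phi_{c+v_i}$. Let $\epsilon_I$ be the sign of $\det(v_i,\,i\in I)$, and consider the $r$-form
$$
\omega=\sum_I\epsilon_I\sum_{c\in{\rm Box}_I}\tilde\Phi_c\Psi_{v_I-c}\,dx_I,
\qquad dx_I=\bigwedge_{i\in I}dx_i.
$$
For $J=\{j_0<\cdots<j_r\}$, the coefficient of $\tilde\Phi_c\Psi_{v_J-c}\,dx_J$ in $d\omega$ is
$$
\sum_{k=0}^r(-1)^k\epsilon_{J\setminus j_k}\big([c\in{\rm Box}_{J\setminus j_k}]-[c-v_{j_k}\in{\rm Box}_{J\setminus j_k}]\big),
$$
where a bracket is $1$ if the statement holds and $0$ otherwise. Up to sign, this is the signed number of preimages of the regular value $c+\varepsilon u$ under the map $v:\partial[0,1]^J\to N_\RR$. A map from an $r$-sphere to $\RR^r$ has degree zero, so $d\omega=0$.

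By \eqref{gkz}, the form $\omega$ is invariant under the commuting vector fields $\theta_m=\sum\langle m,v_i\rangle x_i\partial_i$. By Cartan's formula, contraction with $\theta_m$ takes closed invariant forms to closed invariant forms. For a positively oriented basis $m_1,\ldots,m_r$ of $M$, the function $\omega(\theta_{m_1},\ldots,\theta_{m_r})$ equals $\langle\Phi,\Psi\rangle$. So its differential is zero.
\end{proof}

For $E\in K_{-u,-\beta}$ we put $Z(E)=\chi(\Gamma^{u,\beta},E)$. By Theorems \ref{thm.perfect} and \ref{thm.gamma}, the map $Z$ is an isomorphism onto the space of $\Sigma$-solutions of $bbGKZ(C_u,\beta)$.

\begin{theorem}\label{thm.pairing}
For all $\Sigma$, $u$ and $\beta$ we have
$$
\langle\Gamma^{u,\beta},\Gamma^{-u,-\beta}\rangle=(2\pi\ii)^{-r}\chi^{-1}\ \in\ K_{u,\beta}\otimes K_{-u,-\beta}.
$$
Moreover, $\langle Z(E),Z(E')\rangle=(2\pi\ii)^{-r}\chi(E,E')$ for $E\in K_{-u,-\beta}$ and $E'\in K_{u,\beta}$.
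\end{theorem}

\begin{proof}
Suppose first that $\beta$ is generic. Let $\rho\in Y_{\beta,\sigma}$ and $\rho'\in Y_{-\beta,\sigma'}$. By Proposition \ref{prop.const}, it is enough to find the constant term in the pairing of the series \eqref{classical} for $\rho$ and $\rho'$. It comes from the exponents with
$$
s+s'+\sum_{i\in I}e_i=0.
$$
This equation forces $\rho'=\rho^{-1}$, hence $\sigma'=\sigma$. For $j\notin\sigma$, both $s_j$ and $s_j'$ are nonnegative integers, so they vanish and $j\notin I$. Thus $I=\sigma$, and $s_i'=-1-s_i$ for $i\in\sigma$. As $s$ runs over the logarithms of $\rho$ supported on $\sigma$, the point $c=\beta-v(s)$ runs over a coset of $\sum_{i\in\sigma}\ZZ v_i$. Exactly one of these points lies in ${\rm Box}_\sigma$. By the reflection formula, the constant term is
$$
\Vol_\sigma\prod_{i\in\sigma}\frac{\ee^{\pi\ii s_i}}{\Gamma(1+s_i)\Gamma(-s_i)}=\frac{\Vol_\sigma}{(2\pi\ii)^r}\prod_{i\in\sigma}(1-\rho_i).
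$$
Comparison with \eqref{chigen} gives both formulas.

\medskip

Now let $\beta$ be arbitrary. Fix $e\in\CC^n$, and let $\Pi_e$ be the sum of the terms of $\langle\Gamma^{u,\beta},\Gamma^{-u,-\beta}\rangle$ with $s+s'+\sum_{i\in I}e_i=e$. This sum is finite by Lemma \ref{lem.cones}. By Lemma \ref{lem.deform}, it extends holomorphically to $\beta'$ near $\beta$, with values in $K_{\beta'}^\xi\otimes K_{-\beta'}^{-\xi}$.

Let $\beta'$ be generic, and evaluate $\Pi_e$ at a pair of points of $Y_{\beta',\sigma}$ and $Y_{-\beta',\sigma'}$. The result is the term with exponent $e+z^\sigma-z^{\sigma'}$ in the pairing of two series \eqref{classical}. That pairing vanishes if $\sigma\neq\sigma'$, and is the constant found above if $\sigma=\sigma'$. Therefore $\Pi_e=0$ for $e\neq0$, and $\Pi_0=(2\pi\ii)^{-r}\chi^{-1}$. Generic parameters are dense, and $\chi^{-1}$ is holomorphic by Theorem \ref{thm.perfect}. So these identities hold at $\beta$. The second formula follows by the same passage to the limit, applied to the contraction of $\Pi_0$ with $E$ and $E'$.
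\end{proof}

\section{Analytic continuation}\label{sec.ac}

In this section we prove the general form of Conjecture I. We first describe the pullback-pushforward, and then compare it with a Mellin-Barnes integral.

\begin{definition}
Let $h\in\ZZ^n$ be a primitive relation whose support $I$ is a minimal dependent set. Assume that both sets $I_\pm=\{i:\pm h_i>0\}$ are nonempty. The fans $\Sigma_-$ and $\Sigma_+$ \emph{differ by a flip along $h$} if there is a nonempty collection of sets $W\supseteq I$ of size $r+1$ with the following property. The maximal cones of $\Sigma_\pm$ that are not in $\Sigma_\mp$ are exactly the sets $W\setminus i$ with $i\in I_\pm$. We put
$$
\eta_\pm=\sum_{i\in I_\pm}|h_i|,\qquad\delta=\eta_+-\eta_-,\qquad y=x^h,
$$
and choose the sign of $h$ so that $\delta\geq0$.
\end{definition}

This includes flops, weighted blowups and root constructions. Neither fan is assumed to be projective. By Cramer's rule, $\Vol_{W\setminus i}=\nu_W|h_i|$ for a constant $\nu_W$. The vector
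$$
\hat v=\sum_{i\in I_+}h_iv_i=\sum_{i\in I_-}|h_i|v_i
$$
lies in the relative interior of the cone $I_\mp$ of $\Sigma_\pm$. Hence $I_\pm\notin\Sigma_\pm$, and a common cone of the two fans contains neither $I_+$ nor $I_-$.

The two fans have the same star subdivision at $\hat v$. Its stack $\hat\PP$ maps to $\PP_{\Sigma_\pm}$ by the weighted blowup $f_\pm$ of $V_{I_\mp}$ with weights $|h_i|$. These maps commute with the maps to $X$. So by Remark \ref{rem.supp}, the functor $pp=Rf_{+*}Lf_-^*$ induces maps $A^\xi(\Sigma_-)\to A^\xi(\Sigma_+)$ for all $\xi$. The following calculation goes back to Kawamata \cite{Kaw}.

\begin{lemma}\label{lem.pp}
Let $E\in A^\xi(\Sigma_-)$. If $\sigma$ belongs to both fans, then $E$ and $pp(E)$ have the same image in $A_\sigma$. For each $W$ there is an integer combination $E_W$ of monomials
\begin{equation}\label{window}
R^a,\qquad a\in\ZZ^W,\quad 0\leq h\cdot a<\eta_-,
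\end{equation}
whose image in $A_{W\setminus i}$ equals that of $E$ for $i\in I_-$, and that of $pp(E)$ for $i\in I_+$.
\end{lemma}

\begin{proof}
The first claim holds because $f_\pm$ are isomorphisms over the chart of $\sigma$. For the second, we restrict to the open substacks of $\PP_{\Sigma_\pm}$ covered by the charts $W\setminus i$. They have the same preimage in $\hat\PP$. On the first of them, $R_j=1$ for $j\notin W$, and $G_{I_-}=0$. The values of $h\cdot a$ on the monomials of $G_{I_-}$ range from $0$ to $\eta_-$, and each extreme is attained once. So the restriction of $E$ is a combination of the monomials \eqref{window}.

Let $\hat D$ be the divisor of $\hat v$, and let $k=h\cdot a$. Then $f_-^*R^a=f_+^*R^a\otimes\OO(k\hat D)$. The fibers of $\hat D$ under $f_+$ are weighted projective stacks whose weights add up to $\eta_-$. On them $\OO(j\hat D)$ restricts to $\OO(-j)$, which has no cohomology for $0<j<\eta_-$. Hence $Rf_{+*}\OO(k\hat D)=\OO$ for $0\leq k<\eta_-$. The projection formula gives $pp(R^a)=R^a$.
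\end{proof}

\begin{corollary}\label{cor.iso}
The map $pp$ preserves $\chi$. If $\delta=0$, it is an isomorphism.
\end{corollary}

\begin{proof}
By the lemma, it suffices to show that for $|h\cdot b|<\eta_-$ the sums of $\tr_{W\setminus i}(R^b/G_{W\setminus i})$ over $i\in I_+$ and over $i\in I_-$ agree. We evaluate them at a generic $\beta$. The points of $(\CC^*)^W$ over $\beta$ form finitely many curves $\{\rho\zeta^h:\zeta\in\CC^*\}$. On each curve, the form $\frac{R^b}{G_W}\frac{d\zeta}\zeta$ is regular at $0$ and $\infty$, because $-\eta_+<h\cdot b<\eta_-$. Its poles are the points of $Y_{\beta,W\setminus i}$ on the curve, with residues $R^b/(h_iG_{W\setminus i})$. Since $\Vol_{W\setminus i}=\nu_W|h_i|$, the residue theorem gives the equality. If $\delta=0$, then $\Vol(\Sigma_-)=\Vol(\Sigma_+)$, and the last claim follows from Theorem \ref{thm.perfect}.
\end{proof}

Let $\ell\subset\CC^n$ be a line parallel to $h$. The \emph{$\ell$-part} of a series is the sum of its terms with exponents on $\ell$. A series is determined by its $\ell$-parts. Choose $s^0\in\ell$ with $\re s_i^0\notin\ZZ$ for all $i\in I$. For a $\Sigma_-$-series, let $\Theta_p$ be the sum of the terms with exponents $s^0+th$, $\re t>-p$. This sum is finite, since $h\notin L_\sigma$ for $\sigma\in\Sigma_-$. Consider the sector
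\begin{equation}\label{sector}
\big|\arg y-\pi(\eta_+-1)\big|<\pi+\tfrac{\pi}{2}\delta
\end{equation}
in the space of $\log x$. We call a holomorphic function $\phi$ on it the \emph{sum} of the $\ell$-part if on every closed subsector there is a constant $B$ with
\begin{equation}\label{gevrey}
|\phi-\Theta_p|\leq B^{p+1}\,p!^{\,\delta}\,|y|^{-p}\,\ee^{B\|\log x\|}\qquad\text{for all }p\geq0.
\end{equation}
If $\delta=0$, then the $\ell$-part converges for large $|y|$, and $\phi$ is its analytic continuation. If $\delta>0$, then the opening of the sector exceeds $\pi\delta$. So $\phi$ is unique by Watson's lemma, and it is the Borel sum of the $\ell$-part.

\begin{theorem}\label{thm.ac}
Let $\Sigma_-$ and $\Sigma_+$ differ by a flip, let $u$ and $\beta$ be arbitrary, and let $E\in K_{-u,-\beta}(\Sigma_-)$. For every $c\in C_u$ and every line $\ell$ parallel to $h$, the $\ell$-part of $Z(E)_c$ has a sum $\phi$ in the sector \eqref{sector}. For small $|y|$, the $\ell$-part of $Z(pp(E))_c$ converges to $\phi$.
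\end{theorem}

\begin{proof}
We may assume that $E\in A^{-\xi}(\Sigma_-)$ and that $v(\ell)=\beta-c$. Suppose first that $\beta$ is generic. By \eqref{chigen}, the series $Z(E)_c$ is the sum of the terms
\begin{equation}\label{term}
\frac{E(\ee^{-2\pi\ii s})\,x^s}{\Vol_\sigma\,\Gamma(1+s)\prod_{j\in\sigma}(1-\ee^{2\pi\ii s_j})}
\end{equation}
over $\sigma\in\Sigma_-$ and over $s$ with $v(s)=\beta-c$ and $s_j\in\ZZ_{\geq0}$ for $j\notin\sigma$. The same holds for $pp(E)$ and $\Sigma_+$.

A common cone of the two fans misses an index of $I_+$ and an index of $I_-$. So it contributes finitely many terms on $\ell$. By Lemma \ref{lem.pp} they are the same on both sides, and we include them in $\phi$.

\medskip

Now fix $W$. The cones $W\setminus i$ contribute only if $s_j^0\in\ZZ_{\geq0}$ for all $j\notin W$, so we assume this. By Lemma \ref{lem.pp}, we may replace both $E$ and $pp(E)$ by a monomial \eqref{window}. For $s=s^0+th$ put
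\begin{align*}
f(t)&=\frac{\ee^{-2\pi\ii\,a\cdot s}\,x^s}{\nu_W\,\Gamma(1+s)\prod_{j\in W}(1-\ee^{2\pi\ii s_j})}\\
&=\frac{\ee^{-2\pi\ii\,a\cdot s}\,x^s}{\nu_W\prod_{j\notin W}s_j!}\prod_{j\in W}\frac{\ee^{-\pi\ii s_j}\,\Gamma(-s_j)}{2\pi\ii}.
\end{align*}
Since $\beta$ is generic, the constant coordinates $s_j$ with $j\in W\setminus I$ are not integers, and at most one coordinate $s_i$ with $i\in I$ is an integer. So the poles of $f$ are simple, and they are the points where $s_i\in\ZZ_{\geq0}$ for some $i\in I$. If $i\in I_\pm$, the residue is $\mp\frac1{2\pi\ii}$ times the term \eqref{term} for $\sigma=W\setminus i$. We denote this term by $F_\pm(t)$. No pole has $\re t\in\ZZ$.

By Stirling's formula, $f$ decays exponentially along vertical lines as long as
$$
|\arg y-2\pi\,h\cdot a-\pi\delta|<\tfrac\pi2(\eta_++\eta_-).
$$
This holds in the sector \eqref{sector}, because $|\eta_--1-2\,h\cdot a|\leq\eta_--1$. (This relation between a range of line bundles and a range of arguments is the grade restriction rule of \cite{HHP}.) By the residue theorem, the function
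\begin{equation}\label{MB}
\phi_W=\int_{k-\ii\infty}^{k+\ii\infty}f(t)\,dt+\sum_{\re t<k}F_+(t)+\sum_{\re t>k}F_-(t)
\end{equation}
does not depend on $k\in\ZZ$. Both sums are finite, so $\phi_W$ is holomorphic in the sector.

The ratio $f(t+1)/f(t)$ equals $\pm y$ times a product of $\eta_-$ linear factors divided by a product of $\eta_+$ linear factors. Each factor is some $s_i$, $i\in I$, plus an integer. So its absolute value is comparable to $1+|t|$ on the set $\re t\in\ZZ$. For $\re t=0$ and $p\geq0$ we get
\begin{align*}
|f(t+p)|&\leq(B|y|)^p\,p!^{\,-\delta}\,|f(t)|,\\
|f(t-p)|&\leq(B/|y|)^p\,(1+p+|t|)^{\delta p}\,|f(t)|.
\end{align*}
On a closed subsector we also have $|f(t)|\leq B|x^{s^0}|\ee^{-|t|/B}$ for $\re t=0$, after enlarging $B$. Taking $k=p\to\infty$ in \eqref{MB} shows that $\sum F_+(t)$ converges to $\phi_W$ for small $|y|$. Taking $k=-p$ gives \eqref{gevrey}. Adding over all $W$ proves the theorem for generic $\beta$.

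\medskip

Now let $\beta$ be arbitrary. We extend the terms of both $\ell$-parts to $\beta'\in\Omega$ by Lemma \ref{lem.deform}. For generic $\beta'$, the result consists of the terms \eqref{term} for $\beta'$ in which $s\in\ell+z^\sigma$. For $\sigma=W\setminus i$, the vectors $z^\sigma$ differ by multiples of $h$, so the line $\ell+z^\sigma$ depends only on $W$. Thus the argument above applies to this line, with base point $s^0+z^\sigma$ for one such $\sigma$. If $\Omega$ is small, no exponent crosses a line $\re t\in\ZZ$ during the deformation. So the partial sums that occur are the holomorphic extensions of the partial sums at $\beta$.

The non-generic parameters form a locally finite union of affine hyperplanes. Hence some complex line through $\beta$ contains a small circle around $\beta$ that consists of generic points. All the estimates are uniform on this circle. Define $\phi$ at $\beta$ as the mean of the functions $\phi$ over the circle. Each partial sum at $\beta$ is the mean of its values on the circle, so both assertions pass to $\beta$.
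\end{proof}

\begin{example}
Let $N=\ZZ$, $v_1=1$, $v_2=2$ and $h=(2,-1)$, so that $\delta=1$. Then $\PP_{\Sigma_-}=\CC$ and $\PP_{\Sigma_+}=[\CC/\pm1]$. Take $u<0$, $\beta=0$, $E=1$, and put $x_i=\ee^{\pi\ii}w_i$. For $c\geq1$, the two series $2\pi\ii\,Z(E)_c$ and $2\pi\ii\,Z(pp(E))_c$ are
$$
\sum_{k\geq0}\frac{\Gamma(c+2k)(-w_2)^k}{k!\,w_1^{c+2k}}
\qquad\text{and}\qquad
\frac12\sum_{k\geq0}\frac{\Gamma(\frac{c+k}2)(-w_1)^k}{k!\,w_2^{(c+k)/2}}.
$$
They are the divergent and the convergent expansions of $\int_0^\infty z^{c-1}\ee^{-w_1z-w_2z^2}dz$. Positive $w_i$ lie on the central ray of \eqref{sector}.
\end{example}

\section{Holomorphic solutions}\label{sec.hol}

In this section we pass from formal series to functions. Let $C_\Sigma$ be the cone of $\psi\in\RR^n$ with $\psi\cdot l>0$ for all nonzero $l\in L_\sigma$ and all $\sigma\in\Sigma$. The fan is projective exactly when $C_\Sigma$ is nonempty, and then $C_\Sigma$ is its chamber in the secondary fan. We call $\Sigma$ \emph{weak Fano} if it is projective and $\sum l_i\geq0$ on every $L_\sigma$. For Gorenstein data, every projective fan is weak Fano.

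\begin{proposition}\label{prop.conv}
If $\Sigma$ is weak Fano, then all $\Sigma$-solutions converge for $-\log|x|$ in a translate of $C_\Sigma$.
\end{proposition}

\begin{proof}
This is the usual estimate, as in \cite{BHmb,BHan}. The set $C_u$ is a finite union of translates of $\sum\ZZ_{\geq0}v_i$, so it suffices to treat one $c$ at a time. By Stirling's formula, the $i$-th factor of $\gamma_s(z)$ is bounded by $B^{1+|s_i|}(1+|s_i|)^{-\re s_i}$ for small $z$. With $S=1+\sum|s_i|$, we have $(1+|s_i|)^{-\re s_i}\leq\ee^SS^{-\re s_i}$. By assumption, $\sum\re s_i$ is bounded below on the exponents of $\Gamma_c^{u,\beta}$. So $\gamma_s(z)$ grows at most exponentially in $S$, and by Cauchy's estimates so does $\gamma_s(D)$. For $-\log|x|$ deep in $C_\Sigma$, the factor $|x^s|$ decays faster.
\end{proof}

\begin{corollary}\label{cor.gor}
Suppose that the data are Gorenstein, and let $u$ and $\beta$ be arbitrary.
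\begin{itemize}
\item[(a)] For projective $\Sigma$, the series $\Gamma^{u,\beta}$ identifies the dual of $K_{u,\beta}$ with the space of all holomorphic solutions of $bbGKZ(C_u,\beta)$. Under these identifications, $(2\pi\ii)^r$ times the pairing \eqref{pairing} is the inverse of the Euler pairing.
\item[(b)] Let $\Sigma_\pm$ correspond to adjacent chambers. Consider a path that crosses their common wall far from the other walls, with $|\arg y-\pi(\eta_+-1)|<\pi$. Analytic continuation along it takes the Gamma series of $\Sigma_+$ to the image under $pp$ of the Gamma series of $\Sigma_-$.
\end{itemize}
\end{corollary}

\begin{proof}
We use the following facts about the principal determinant $\Delta(x)$ of the set $\{v_i\}$; see \cite[Chapter 10]{GKZ}. Where $\Delta\neq0$, the elements $\sum\langle m,v_i\rangle x_i[v_i]$, for $m$ in a basis of $M$, form a system of parameters of $\CC[C\cap N]$. The Newton polytope of $\Delta$ is the secondary polytope. The terms of $\Delta$ on the edge that joins $\Sigma_\pm$ add up to a monomial times a power of $y-\prod_{i\in I}h_i^{h_i}$.

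For (a) we argue as in \cite{BHbb}. For a small rational vector $u'$ close to $\varepsilon u$, the module $\CC[C_u]$ is a direct summand of the normal semigroup ring $\CC[C\cap(N+\ZZ u')]$. So it is Cohen-Macaulay by Hochster's theorem. It has rank one, so its quotient by the above parameters has dimension $\Vol(\Sigma)$. By induction on $\deg c$, the equations \eqref{gkz} express all $\Phi_c$ through $\Vol(\Sigma)$ of them, with coefficients regular near any given point of $\{\Delta\neq0\}$. Hence the solution space has dimension at most $\Vol(\Sigma)$, and solutions continue along all paths in $\{\Delta\neq0\}$. Now (a) follows from Proposition \ref{prop.conv} and Theorems \ref{thm.gamma} and \ref{thm.pairing}.

\medskip

For (b), complete $y$ to monomial coordinates $(y,x')$ on $(\CC^*)^n$. Let $\log y$ run over a long rectangle whose closure lies in the strip \eqref{sector}. Let $\log|x'|$ run over a bounded convex open set, with $\arg x'$ arbitrary. Translate this domain by adding to $-\log|x|$ a large multiple of a vector in the relative interior of the wall. This does not change $y$. After the translation, the two ends of the rectangle lie in the domains of convergence for $\Sigma_\pm$, and the terms of $\Delta$ on the edge dominate the others. Since $\prod h_i^{h_i}$ has sign $(-1)^{\eta_+}$, the determinant $\Delta$ does not vanish on the domain.

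The domain is convex, so every solution extends to it. The monodromy in $x'$ acts on a finite-dimensional space of solutions. Hence each $\Phi_c$ has a unique convergent expansion in the functions $(x')^e(\log x')^k$, with coefficients holomorphic in $\log y$. At either end of the rectangle, the terms with fixed $e$ form an $\ell$-part of $\Phi_c$. So by Theorem \ref{thm.ac}, the continuation of $Z(pp(E))$ is $Z(E)$. By Corollary \ref{cor.iso} this is the statement of (b).
\end{proof}

For $\beta=0$ and $\pm u\in C^\circ$, this recovers Conjectures I and II of \cite{BH}. We finish by showing that the formal solutions of any fan can be summed to convergent ones.

Suppose that we add lattice points of $C$ to the list of the $v_i$, without changing $\Sigma$. The new $R_j$ equal $1$, so $K_{u,\beta}$ does not change. The new Gamma series is a power series in the new variables, and its constant term is the old Gamma series. Thus every $\Sigma$-solution extends uniquely to the larger system.

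\begin{theorem}\label{thm.sum}
Let $\Sigma$ be any fan. After adding finitely many vectors, there is a chain of flips from $\Sigma$ to a weak Fano fan, each of which goes from $\Sigma_-$ to $\Sigma_+$ with $\delta\geq0$. If $\Sigma$ is projective, no new vectors are needed. For all $u$ and $\beta$, summation along this chain embeds the $\Sigma$-solutions into the holomorphic solutions. The embedding preserves the pairing \eqref{pairing}, and on $K$-theory it is the composition of the maps $pp$.
\end{theorem}

\begin{proof}
We first make $\Sigma$ projective by a standard sequence of star subdivisions. Take a hyperplane $\mu=0$ spanned by a cone of $\Sigma$. If a two-dimensional cone $\{i,j\}$ crosses it, subdivide at a new vector $av_i+bv_j$ on the hyperplane, where $a$ and $b$ are positive integers. This is a flip with $\delta=a+b-1$, and it lowers the number of two-dimensional cones that cross the hyperplane. Repeating this, we reach a fan $\Sigma'$ in which no cone crosses any of these hyperplanes.

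Star subdivisions are projective morphisms, so some $\Sigma'$-piecewise linear function is strictly convex on each cone of $\Sigma$. Adding a large multiple of $\sum|\mu|$ makes it strictly convex across all interior cones of codimension one. So $\Sigma'$ is projective.

\medskip

Now take a general $\psi\in C_{\Sigma'}$, and follow the ray $\psi+t(1,\ldots,1)$, $t\geq0$. It stays in the interior of the support of the secondary fan and crosses finitely many walls. Each wall corresponds to a flip \cite[Section 5.3]{DRS}. If we choose the sign of $h$ so that the ray goes from $\Sigma_-$ to $\Sigma_+$, then $h\cdot\psi+t\sum h_i$ changes from negative to positive. So $\delta>0$. For the last fan, $\psi\cdot l+t\sum l_i>0$ for all nonzero $l\in L_\sigma$ and all large $t$. Hence this fan is weak Fano.

The remaining claims follow from Theorems \ref{thm.pairing} and \ref{thm.ac}, Corollary \ref{cor.iso} and Proposition \ref{prop.conv}.
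\end{proof}

\begin{remark}\label{rem.open}
Let $\PP_\Sigma$ be a non-projective crepant resolution. If $\Sigma$ can be joined to a projective triangulation by flips among the given $v_i$, then Theorem \ref{thm.ac} identifies the $\Sigma$-solutions with the holomorphic solutions of the original system. This is always possible for $r\leq3$, but not in general \cite[Section 3.4 and Chapter 7]{DRS}. For the remaining triangulations our theorems still apply, but the chain in Theorem \ref{thm.sum} enlarges the system and leaves the Gorenstein case. We do not know whether there is a natural identification with the holomorphic solutions of the original system. Nor do we know whether such a $\PP_\Sigma$ is always derived equivalent to a projective crepant resolution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} P.~Acosta, M.~Shoemaker, \emph{Gromov-Witten theory of toric birational transformations}, Int. Math. Res. Not. (2020).

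\bibitem{BHan} L.~Borisov, Z.~Han, \emph{On hypergeometric duality conjecture}, arXiv:2301.01374.

\bibitem{BHW} L.~Borisov, Z.~Han, C.~Wang, \emph{On duality of certain GKZ hypergeometric systems}, arXiv:1910.04039.

\bibitem{BHmb} L.~Borisov, R.~P.~Horja, \emph{Mellin-Barnes integrals as Fourier-Mukai transforms}, Adv. Math. 207 (2006), 876--927.

\bibitem{BHbb} L.~Borisov, R.~P.~Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. 357 (2013), 585--603.

\bibitem{BH} L.~Borisov, R.~P.~Horja, \emph{Applications of homological mirror symmetry to hypergeometric systems: duality conjectures}, arXiv:1308.2238.

\bibitem{CIJ} T.~Coates, H.~Iritani, Y.~Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, arXiv:1410.0024.

\bibitem{CIJS} T.~Coates, H.~Iritani, Y.~Jiang, E.~Segal, \emph{$K$-theoretic and categorical properties of toric Deligne-Mumford stacks}, arXiv:1410.0027.

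\bibitem{DRS} J.~De Loera, J.~Rambau, F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Han} Z.~Han, \emph{Analytic continuation of better-behaved GKZ systems and Fourier-Mukai transforms}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 11.

\bibitem{HHP} M.~Herbst, K.~Hori, D.~Page, \emph{Phases of $N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem{Horja} R.~P.~Horja, \emph{Toric Deligne-Mumford stacks and the better behaved version of the GKZ hypergeometric system}, arXiv:1205.0025.

\bibitem{Hua} Z.~Hua, \emph{On the Grothendieck groups of toric stacks}, arXiv:0904.2824.

\bibitem{Iritani} H.~Iritani, \emph{Global mirrors and discrepant transformations for toric Deligne-Mumford stacks}, SIGMA 16 (2020), 032.

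\bibitem{Kaw} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005), 211--231.

\bibitem{SS} Y.~Shen, M.~Shoemaker, \emph{Quantum spectrum and Gamma structure for standard flips}, arXiv:2502.08762.

\bibitem{Swan} R.~Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978), 111--120.

\end{thebibliography}

\end{document}
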